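\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\area}{\operatorname{Area}}

\begin{document}

\title{Periodic and Floquet isospectrality in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger operator with a potential periodic under a planar lattice. It is shown that for every lattice, the periodic spectrum of a real-analytic potential determines its whole Floquet spectrum, up to a symmetry of the lattice. Eskin, Ralston and Trubowitz proved this in 1984 for lattices with simple length spectrum, a condition that excludes the square, hexagonal and rectangular lattices. For potentials that are only smooth, the heat coefficients attached to each individual lattice vector are recovered, again up to one symmetry. Finally, an example shows that the result fails in dimension $12$.
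\end{abstract}

\maketitle

\section{Statement of main results}

Let $\Gamma\subset\R^2$ be a lattice and $\T=\R^2/\Gamma$. By a potential we mean a smooth real-valued function $V$ on $\T$. The Floquet problem with quasi-momentum $k\in\R^2$ is
\[
-\Delta u+Vu=\lambda u,\qquad u(x+\gamma)=e^{ik\cdot\gamma}u(x),\quad \gamma\in\Gamma .
\]
Denote its eigenvalues, listed with multiplicity, by $\Spec_k(V)$. The sequence $\Spec_0(V)$ is the \emph{periodic spectrum}, that of $-\Delta+V$ on the torus. The family of all the $\Spec_k(V)$ is the \emph{Floquet spectrum}, which is the band structure of the crystal, see \cite{Ku}. We ask whether the first determines the second.

In one dimension it does, because Hill's discriminant is determined by the periodic eigenvalues. In higher dimensions, Eskin, Ralston and Trubowitz \cite{ERT1} proved that two real-analytic potentials with the same periodic spectrum have the same Floquet spectrum, provided that $\Gamma$ has \emph{simple length spectrum}:
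\begin{equation}\label{eq:simple}
\gamma,\gamma'\in\Gamma,\quad |\gamma|=|\gamma'|\quad\Longrightarrow\quad \gamma=\pm\gamma' .
\end{equation}
See also \cite[Theorem 5.44]{Ku}. Their theorem links the inverse problem on the torus to the much better understood problem with Floquet data, for which see \cite{ERT2,GK,Ve,Wa}. Related results for line bundles are in \cite{Gu,GGKW}.

Condition \eqref{eq:simple} holds for almost every lattice. However, it fails for a dense set of lattices, including every lattice with a symmetry other than $\pm I$. On $\Z^2$ a single length can be shared by arbitrarily many vectors.

\subsection{Recovering the Floquet spectrum}

Let
\[
G=\{g\in O(2):\ g\Gamma=\Gamma\}
\]
be the symmetry group of the lattice, which has at most $12$ elements. For $g\in G$ we have $\Spec_k(V\circ g)=\Spec_{gk}(V)$. Thus $V$ and $V\circ g$ share their periodic spectrum, but in general not their Floquet spectrum. Our main result is that there is no other ambiguity.

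\begin{theorem}\label{thm:main}
Let $\Gamma\subset\R^2$ be any lattice. Suppose that $V$ is a real-analytic potential, $W$ is a smooth potential, and $\Spec_0(V)=\Spec_0(W)$. Then $W$ is real-analytic, and there is $g\in G$ such that
\[
\Spec_k(V)=\Spec_{gk}(W)\qquad\text{for all }k\in\R^2 .
\]
\end{theorem}

Under \eqref{eq:simple} we have $G=\{\pm I\}$, and since $\Spec_{-k}=\Spec_k$ we recover the planar case of the theorem of \cite{ERT1}. We know of no earlier proof for any lattice violating \eqref{eq:simple}. For deformations the symmetry disappears:

\begin{corollary}\label{cor:deform}
Let $V_s$, $0\le s\le 1$, be potentials depending continuously on $s$ in the supremum norm, with $V_0$ real-analytic. If $\Spec_0(V_s)$ does not depend on $s$, then neither does $\Spec_k(V_s)$, for any $k$.
\end{corollary}

\subsection{Heat coefficients of individual lattice vectors}

Let $K_t(x,y)$ be the heat kernel of $-\Delta+V$ on $\R^2$, and write $\langle\cdot\rangle$ for the mean over $\T$. For $\gamma\in\Gamma$ there is an expansion as $t\searrow0$,
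\begin{equation}\label{eq:heat expansion}
a_\gamma(t):=\big\langle K_t(\cdot+\gamma,\cdot)\big\rangle\sim\frac{e^{-|\gamma|^2/4t}}{4\pi t}\sum_{j\ge0}A_j(\gamma)\,t^j .
\end{equation}
We add a superscript when the potential needs to be specified. The trace formula shows that $\Spec_0(V)$ determines the sum of $A_j(\gamma)$ over all $\gamma$ of a given length (Corollary~\ref{cor:sums}). The role of \eqref{eq:simple} is to reduce each such sum to one term, up to sign. We show that the sums can always be resolved, with no assumption of analyticity.

\begin{theorem}\label{thm:coefficients}
Let $\Gamma\subset\R^2$ be any lattice, and let $V,W$ be smooth potentials with $\Spec_0(V)=\Spec_0(W)$. Then there is $g\in G$ such that
\[
A_j^V(\gamma)=A_j^W(g\gamma)\qquad\text{for all }j\ge0\text{ and all }\gamma\in\Gamma .
\]
\end{theorem}

Note that one element $g$ serves all lengths, even those shared by many $G$-orbits.

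The proof is built on an idea of Rudnick and Wigman \cite{RW}. They showed that a small Robin parameter removes the arithmetic multiplicities of the Neumann eigenvalues $\pi^2(n^2+m^2)$ of the square. The reason is that the perturbed eigenvalue contains a term proportional to $n^{-2}+m^{-2}$, which distinguishes lattice points on one circle, and differences of this term outweigh all later terms. A potential of mean zero has a similar effect. Most of its periodic eigenvalues are labelled by vectors $\xi$ of the dual lattice, and have an expansion
\begin{equation}\label{eq:formal}
|\xi|^2+F_2(\xi)+F_3(\xi)+\cdots,\qquad F_2(\xi)=\frac14\sum_{\eta\neq0}\frac{|\widehat V(\eta)|^2|\eta|^2}{(\xi\cdot\eta)^2},
\end{equation}
with $F_j$ homogeneous of degree $-j$. For a separable potential on the square torus, $F_2$ is a combination of $\xi_1^{-2}$ and $\xi_2^{-2}$. Expansions of this kind go back to \cite{FKT,Fr} and to work of Veliev, see \cite{Ve}.

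We use the splitting \eqref{eq:formal} to compare the eigenvalues of $V$ and $W$ on circles that carry a single $G$-orbit. On $\Z^2$ we take the Gaussian primes. A Hardy space argument shows that there are just enough such circles to force $F_j^V=F_j^{W\circ g}$ for one $g$ and all $j$ (Proposition~\ref{prop:one g}). We then pass to complex quasi-momenta, where there are no resonances, and recover every $A_j(\gamma)$ from the functions $F_j$ (Proposition~\ref{prop:contour}).

\subsection{Higher dimensions}

The theorem of \cite{ERT1} holds in all dimensions. Without \eqref{eq:simple}, some restriction on the dimension is necessary.

\begin{proposition}\label{prop:twelve}
There are a lattice $\Gamma\subset\R^{12}$ and real $\Gamma$-periodic trigonometric polynomials $V,W$ with $\Spec_0(V)=\Spec_0(W)$, such that no orthogonal map $g$ preserving $\Gamma$ satisfies $\Spec_k(V)=\Spec_{gk}(W)$ for all $k$.
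\end{proposition}

We do not know what happens for the cubic lattice in dimension three, where a typical sphere carries too many lattice points for our method. We also leave open whether the second conclusion of Theorem~\ref{thm:main} holds when neither potential is analytic.

\section{The heat kernel}\label{sec:heat}

Let $\Lambda=\{\eta\in\R^2:\eta\cdot\gamma\in2\pi\Z\text{ for all }\gamma\in\Gamma\}$ be the dual lattice, so that $V(x)=\sum_{\eta\in\Lambda}\widehat V(\eta)e^{i\eta\cdot x}$. The group $G$ is also the symmetry group of $\Lambda$. We normalize the $L^2$ norm by $\|f\|^2=\langle|f|^2\rangle$. Implied constants may depend on the lattice, the potentials, and fixed indices or exponents.

For $k\in\C^2$ let $H_k=(-i\nabla+k)\cdot(-i\nabla+k)+V$, acting on $L^2(\T)$. For real $k$ its spectrum is $\Spec_k(V)$. The kernel of $e^{-tH_k}$ is
\begin{equation}\label{eq:kernel}
\sum_{\gamma\in\Gamma}K_t(x+\gamma,y)\,e^{-ik\cdot(x+\gamma-y)},
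\end{equation}
and hence
\begin{equation}\label{eq:trace}
\Tr e^{-tH_k}=\area(\T)\sum_{\gamma\in\Gamma}e^{-ik\cdot\gamma}a_\gamma(t).
\end{equation}
The symmetry of $K_t$ gives $a_{-\gamma}=a_\gamma$, and for $g\in G$ we have $a_\gamma^{V\circ g}=a^V_{g\gamma}$.

\subsection{A Laplace integral}

This subsection is a version, for the heat kernel, of the analysis of the wave kernel in \cite{ERT1}.

For $\eta_1,\dots,\eta_n\in\Lambda$ with sum zero, and $s\in[0,1]^n$, put
\[
\ell=\sum_i|\eta_i|,\qquad q=\sum_{i,l}\eta_i\cdot\eta_l\,\big(\min(s_i,s_l)-s_is_l\big).
\]
Then $q$ is the variance on $[0,1]$ of the step function $v\mapsto\sum_{s_i>v}\eta_i$. The values of this function lie on a closed polygon of perimeter $\ell$. Such a polygon lies in a disc of radius $\ell/4$, centred midway between two points that bisect the perimeter. Therefore
\begin{equation}\label{eq:q bound}
0\le q\le(\ell/4)^2 .
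\end{equation}
For a function $f$ of $q$, set $I_0^\gamma[f]=f(0)$ and, for $n\ge1$,
\[
I_n^\gamma[f]=\sum_{\eta_1+\dots+\eta_n=0}\widehat V(\eta_1)\cdots\widehat V(\eta_n)\int_{[0,1]^n}e^{i\sum_l s_l\eta_l\cdot\gamma}f(q)\,ds .
\]

\begin{lemma}\label{lem:laplace}
There are smooth functions $\Psi_\gamma$ on $[0,\infty)$, with $|\Psi_\gamma(u)|\le e^{C\sqrt u}$ uniformly in $\gamma$, such that the following hold.
\begin{enumerate}[a.]
\item For all $t>0$,
\begin{equation}\label{eq:laplace}
a_\gamma(t)=\frac{e^{-|\gamma|^2/4t}}{4\pi t^2}\int_0^\infty e^{-u/t}\,\Psi_\gamma(u)\,du .
\end{equation}
\item The expansion \eqref{eq:heat expansion} holds with
\begin{equation}\label{eq:Aj}
A_j(\gamma)=\Psi_\gamma^{(j)}(0)=(-1)^j\sum_{n=0}^j\frac{I_n^\gamma[q^{j-n}]}{n!\,(j-n)!}.
\end{equation}
\item If $V$ is real-analytic, then $\Psi_\gamma$ is holomorphic in a neighbourhood of $[0,\infty)$.
\end{enumerate}
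\end{lemma}

\begin{proof}
Let $b_s$ be the standard planar Brownian bridge. The Feynman--Kac formula reads
\[
K_t(x+\gamma,x)=\frac{e^{-|\gamma|^2/4t}}{4\pi t}\,\mathbb E\exp\Big(-t\int_0^1V\big(x+s\gamma+\sqrt{2t}\,b_s\big)\,ds\Big).
\]
We expand the exponential, insert the Fourier series of $V$, and average over $x$. Since $\mathbb E\exp(i\sqrt{2t}\sum_l\eta_l\cdot b_{s_l})=e^{-tq}$, this gives
\[
a_\gamma(t)=\frac{e^{-|\gamma|^2/4t}}{4\pi t}\sum_{n\ge0}\frac{(-1)^n}{n!}I_n^\gamma[t^ne^{-tq}].
\]
Now $t^ne^{-tq}=t^{-1}\int_0^\infty e^{-u/t}\psi_n(u,q)\,du$, where
\[
\psi_n(u,q)=\sum_{m\ge0}\frac{(-q)^mu^{n+m}}{m!\,(n+m)!}=\frac{u^n}{n!}\int_{-1}^1\cos\big(2v\sqrt{qu}\big)\,d\nu_n(v).
\]
Here $\nu_n$ is the probability measure proportional to $(1-v^2)^{n-1/2}dv$, and the second equality is Poisson's integral for the Bessel function. Put
\[
\Psi_\gamma(u)=\sum_{n\ge0}\frac{(-1)^n}{n!}I_n^\gamma[\psi_n(u,\cdot)].
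\]
As $|\psi_n|\le u^n/n!$, we obtain the growth bound and part (a).

Every derivative of $\cos\sqrt z$ is bounded on $[0,\infty)$. Hence for $u$ in a compact set, $|\partial_u^m\psi_n|\le C_m^{n+1}\prod_i(1+|\eta_i|)^{2m}$ by \eqref{eq:q bound}. So the series may be differentiated term by term. This gives the formula for $\Psi_\gamma^{(j)}(0)$, and (b) follows from Watson's lemma.

For complex $u$ we have $|\psi_n|\le|u|^n\exp(\ell\,|\operatorname{Im}\sqrt u|)/n!$. If $\sum|\widehat V(\eta)|e^{\rho|\eta|}<\infty$, the series therefore converges locally uniformly in the region $|\operatorname{Im}\sqrt u|<\rho$. This proves (c).
\end{proof}

\begin{corollary}\label{cor:sums}
For all $j\ge0$ and $\rho\ge0$, the sum $\sum_{|\gamma|=\rho}A_j(\gamma)$ is determined by $\Spec_0(V)$. In particular so are $A_j(0)$ and $\langle V\rangle=-A_1(0)$.
\end{corollary}

\begin{proof}
By \eqref{eq:trace} and \eqref{eq:laplace}, the heat trace determines the Laplace transform of
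\[
u\mapsto\sum_{|\gamma|^2\le4u}\Psi_\gamma\big(u-|\gamma|^2/4\big),
\]
and hence this piecewise smooth function itself. The sum in question is the jump of its $j$-th derivative at $u=\rho^2/4$.
\end{proof}

Subtracting a constant $c$ from the potential multiplies every $a_\gamma(t)$ by $e^{ct}$. So in proving Theorems~\ref{thm:main} and~\ref{thm:coefficients} we may, and from now on do, assume that all potentials have mean zero.

\subsection{Analyticity from the heat coefficients}

Br\"uning \cite{Br} bounded the Sobolev norms of a potential in terms of the coefficients $A_j(0)$. We need a version that tracks the dependence on $j$.

\begin{lemma}\label{lem:analytic}
If $W$ is a potential with $|A_j^W(0)|\le C^{j+1}j!$ for all $j$, then $W$ is real-analytic.
\end{lemma}

\begin{proof}
For $n=2$ we have $q=|\eta_1|^2|s_1-s_2|(1-|s_1-s_2|)$. So for $m\ge2$, formula \eqref{eq:Aj} becomes
\begin{equation}\label{eq:Am}
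(-1)^mA_{m+2}(0)=c_m\sum_\eta|\widehat W(\eta)|^2|\eta|^{2m}+\sum_{\substack{n+h=m+2\\ n\ge3,\ h\ge0}}\frac{I_n^0[q^h]}{n!\,h!},\qquad c_m=\frac{m!}{2\,(2m+1)!}.
\end{equation}
Fix $J\ge1$, let $e_J(x)=\sum_{l\le2J}x^l/l!$, and for $0\le r\le1$ set
\[
X(r)^2=\sum_\eta|\widehat W(\eta)|^2|\eta|^4e_J(r|\eta|)<\infty .
\]
The constants below are independent of $J$ and $r$. Multiply \eqref{eq:Am} by
\[
\omega_m=\frac{r^{2m-4}}{(2m-4)!\,c_m}\ll\frac{m^5r^{2m-4}}{m!}
\]
and sum over $2\le m\le J+2$. By the hypothesis, the left-hand sides contribute $O(1)$ for $r\le r_0$, if $r_0>0$ is small enough. The even terms of $e_J$ make up at least a third of it, so the quadratic terms contribute at least $X^2/3$. The terms with $h\le1$ contribute $O(1)$, since $\omega_m\ll1$ and $|I_n^0[q^h]|\le C_0^n$ for these $h$.

Let $h\ge2$, so that $h<m\le nh$. By \eqref{eq:q bound} and the bound $(2h-4)!\ll4^hh!^2/h^4$,
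\[
\frac{\omega_mq^h}{h!}\ll r^{2n-4}\ell^4\,\frac{(r\ell/2)^{2h-4}}{(2h-4)!}\cdot\frac{m^5h!}{h^4m!}\le n^4r^{2n-4}\ell^4\,\frac{(r\ell/2)^{2h-4}}{(2h-4)!}.
\]
For fixed $n$, the sum of this over $h$ is at most $n^4r^{2n-4}\ell^4e_J(r\ell/2)$.

The function $\log e_J$ vanishes at $0$. It is concave on $[0,\infty)$, because its derivative $1-x^{2J}/((2J)!\,e_J(x))$ decreases. Since the $\eta_i$ sum to zero, each $|\eta_i|$ is at most $\ell/2$. Hence $\log e_J(r|\eta_i|)\ge(2|\eta_i|/\ell)\log e_J(r\ell/2)$, and summing over $i$ gives
\[
e_J(r\ell/2)\le\prod_i e_J(r|\eta_i|)^{1/2}.
\]
Also $\ell^4\le4n^4|\eta_i|^2|\eta_l|^2$, where $\eta_i,\eta_l$ are the two longest vectors. We apply Cauchy--Schwarz in these two variables. In each of the others we use
\[
\sum_\eta|\widehat W(\eta)|\,e_J(r|\eta|)^{1/2}\le C_1X,
\]
which holds because $\sum_{\eta\ne0}|\eta|^{-4}$ converges. Altogether, for $r\le r_0$,
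\[
X^2\le C_2+C_2X^2\sum_{n\ge3}\frac{n^{10}}{n!}\big(C_1r^2X\big)^{n-2}.
\]
So there is $\epsilon_0>0$ such that $r^2X\le\epsilon_0$ implies $X^2\le2C_2$. Choose $0<r_1\le r_0$ with $r_1^2\sqrt{2C_2}<\epsilon_0$. The continuous function $r^2X(r)$ vanishes at $0$ and cannot take the value $\epsilon_0$ on $[0,r_1]$. Thus $X(r_1)^2\le2C_2$. Letting $J\to\infty$, we find that $\widehat W$ decays exponentially.
\end{proof}

\section{The formal Bloch eigenvalue}\label{sec:formal}

\subsection{The recursion}

Let $w:\Lambda\setminus\{0\}\to\C$ have at most polynomial growth. Starting from $u_0=1$, define for $j\ge0$
\begin{equation}\label{eq:recursion}
F_j=\langle Vu_j\rangle,\qquad v_j=(\Delta-V)u_j+\sum_{i=0}^jF_iu_{j-i},\qquad u_{j+1}=\sum_{\eta\ne0}w(\eta)\widehat{v_j}(\eta)e^{i\eta\cdot x}.
\end{equation}
Then $F_0=0$, and every $v_j$ has mean zero. We will use two choices of $w$. The first is $w_\xi(\eta)=1/(2\xi\cdot\eta)$, with $\xi\in\C^2$. The second is $w_\xi^M$, which equals $w_\xi$ for $|\eta|\le M$ and vanishes otherwise. We denote the resulting numbers by $F_j(\xi)$ and $F_{j,M}(\xi)$. For $g\in G$ we have $F_{j,M}^{V\circ g}(\xi)=F_{j,M}^V(g\xi)$.

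\begin{lemma}\label{lem:quasimode}
\begin{enumerate}[a.]
\item For $j\ge1$ there is a rapidly decreasing function $c_j$ on $(\Lambda\setminus\{0\})^j$, depending only on $V$, such that
\[
F_j=\sum c_j(\eta_1,\dots,\eta_j)\,w(\eta_1)\cdots w(\eta_j).
\]
\item If $|w(\eta)|\le\tau(1+|\eta|)^3$ with $\tau\le1$, then $F_j\ll\tau^j$, and for every $B$,
\[
|\widehat{u_j}(\eta)|+|\widehat{v_j}(\eta)|\ll\tau^j(1+|\eta|)^{-B}.
\]
\item Assume in addition that $w=w_\xi^M$, where $M=\infty$ is allowed. Put $u=\sum_{j\le N}u_j$ and $\mu(\xi)=\xi\cdot\xi+\sum_{j\le N}F_j$. Then
\[
(-\Delta+V-\mu(\xi))(e^{i\xi\cdot x}u)=e^{i\xi\cdot x}z,\qquad\widehat z(\eta)\ll(\tau^N+M^{-B})(1+|\eta|)^{-B}.
\]
\end{enumerate}
The implied constants do not depend on $w$.
\end{lemma}

\begin{proof}
We claim that $\widehat{u_j}(\eta)$ and $\widehat{v_j}(\eta)$ have the form $\sum b(\eta;\eta_1,\dots,\eta_j)\prod_iw(\eta_i)$, with $b$ independent of $w$ and rapidly decreasing in all $j+1$ variables. This follows by induction. Indeed, the operations in \eqref{eq:recursion} are multiplication by $|\eta|^2$, convolution with $\widehat V$, evaluation at $\eta=0$, tensor products, and adjoining a variable $\eta_{j+1}=\eta$. Each preserves rapid decrease. The claim gives (a) and (b).

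Let $\Pi$ be the projection onto the frequencies $|\eta|\le M$. By construction $-2i\xi\cdot\nabla u_{j+1}=\Pi v_j$. Hence
\[
z=-v_N-\sum_{j<N}(1-\Pi)v_j-\sum_{\substack{i,j\le N\\ i+j>N}}F_iu_j,
\]
and (c) follows from (b).
\end{proof}

\subsection{Series with small denominators}

By a \emph{series of degree $j\ge1$} we mean an expression
\[
D(\xi)=\sum_{\eta_1,\dots,\eta_j\ne0}\frac{c(\eta_1,\dots,\eta_j)}{(2\xi\cdot\eta_1)\cdots(2\xi\cdot\eta_j)}
\]
with $c$ rapidly decreasing. Let $D_M$ be the part of the sum in which all $|\eta_i|\le M$. Thus $F_j$ is such a series, with truncation $F_{j,M}$. Write $\mathbf e_\theta=(\cos\theta,\sin\theta)$, and call $D$ \emph{null} if $D(\mathbf e_\theta)=0$ for almost all $\theta$.

Although the poles of $D$ may be dense among real directions, $D$ has a unique continuation property. For such properties in other small divisor problems, see \cite{MS}.

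\begin{lemma}\label{lem:hardy}
Let $D$ be a series of degree $j$.
\begin{enumerate}[a.]
\item $D(\mathbf e_\theta)$ converges absolutely for almost all $\theta$. For every $B>0$, the set of $\theta\in[0,2\pi]$ with $|D(\mathbf e_\theta)-D_M(\mathbf e_\theta)|>M^{-B}$ has measure $O(M^{-B})$.
\item If $D$ is not null, then $\log|D(\mathbf e_\theta)|$ is integrable.
\item If $D$ is null, then $D(\xi)=0$ for every $\xi\in\C^2$ whose real and imaginary parts are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
View each $\eta\in\Lambda$ as a complex number, and for $\xi\in\C^2$ put $\xi_\pm=\xi_1\pm i\xi_2$. Then $2\xi\cdot\eta=\eta\xi_-+\bar\eta\xi_+$, so that
\[
D(\xi)=\xi_-^{-j}f(\xi_+/\xi_-),\qquad f(z)=\sum\frac{c(\eta_1,\dots,\eta_j)}{\prod_i(\eta_i+\bar\eta_iz)}.
\]
The series $f$ converges absolutely and locally uniformly in $|z|<1$. The vector $\xi=\mathbf e_\theta$ corresponds to $z=e^{2i\theta}$, and has $|\xi_-|=1$.

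Let $\alpha=1/(2j)$. The mean of $|\eta+\bar\eta z|^{-1/2}$ over the circle $|z|=\rho$ is bounded, uniformly in $\rho\le1$ and $\eta\ne0$. By H\"older's inequality, the mean of the $\alpha$-th power of the modulus of a term of $f$ is $O(|c|^\alpha)$. Now $|c|^\alpha$ is rapidly decreasing, and $x\mapsto x^\alpha$ is subadditive. So (a) follows from Markov's inequality.

The same estimate shows that $f$ converges in the Hardy space $H^\alpha$ of the disc. Its boundary values are therefore given almost everywhere by the series. If a function in $H^\alpha$ is not identically zero, then the logarithm of its boundary modulus is integrable \cite[Theorem 2.2]{Du}. This proves (b). It also shows that a null series vanishes whenever $|\xi_+|<|\xi_-|$. Exchanging the roles of $\xi_+$ and $\xi_-$, it vanishes whenever $|\xi_+|>|\xi_-|$. Since $|\xi_+|^2-|\xi_-|^2=-4\det(\operatorname{Re}\xi,\operatorname{Im}\xi)$, we obtain (c).
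\end{proof}

\subsection{Values at lattice points}\label{sec:regular}

Fix $N\ge3$, let $R$ be large, and put
\[
\delta=\frac1{100N},\qquad M=R^\delta,\qquad\tau=R^{-1+4\delta}.
\]
A point $p\in\Lambda$ with $R/2\le|p|\le3R$ is \emph{regular} if $|p\cdot\eta|\ge1/\tau$ for all $\eta\in\Lambda$ with $0<|\eta|\le M$, and \emph{irregular} otherwise. Each $\eta$ excludes a strip containing $O(R^{2-4\delta})$ of these points. Hence
\begin{equation}\label{eq:irregular}
\#\{\text{irregular points}\}\ll R^{2-2\delta}.
\end{equation}
For regular $p$, Lemma~\ref{lem:quasimode} applies to $w_p^M$ with this value of $\tau$.

\begin{lemma}\label{lem:values}
Let $D$ be a series of degree $j\le N$.
\begin{enumerate}[a.]
\item If $D$ is null, then $D_M(p)\ll R^{-B}$ for every $B$, uniformly over regular $p$.
\item If $D$ is not null, then the number of regular $p$ with $|D_M(p)|\le R^{-j-1/2}$ is $o(R^2/\log R)$.
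\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be regular, and $\xi\in\R^2$ with $|\xi-p|\le1$. Then $|\xi\cdot\eta|\gg1/\tau$ for $0<|\eta|\le M$, and so
\begin{equation}\label{eq:gradient}
|\nabla D_M(\xi)|\ll\tau^{j+1}\le R^{-j-3/4}.
\end{equation}

Suppose that $D$ is null, and let $B\ge2$. By Lemma~\ref{lem:hardy}(a), $|D_M(\mathbf e_\theta)|\le R^{-B}$ outside a set of measure $O(R^{-B})$. So there is $\xi$ with $|\xi|=|p|$, $|\xi-p|\ll R^{1-B}$ and $|D_M(\xi)|\le R^{-B}$. Now (a) follows from \eqref{eq:gradient}.

For (b), surround the points in question by disjoint discs of a fixed radius at most $1$. If $\xi=|\xi|\mathbf e_\theta$ lies in one of them, then \eqref{eq:gradient} and homogeneity give $D_M(\mathbf e_\theta)\ll R^{-1/2}$. Apart from a set of $\theta$ of measure $O(1/R)$, this implies $D(\mathbf e_\theta)\ll R^{-1/2}$. As $\log|D(\mathbf e_\theta)|$ is integrable, the last bound holds on a set of measure $o(1/\log R)$. So the total area of the discs is $o(R^2/\log R)$.
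\end{proof}

\section{Splitting the eigenvalue clusters}\label{sec:clusters}

Throughout this section we assume that \eqref{eq:simple} fails. A planar lattice is similar to its dual, so there are $p\ne\pm p'$ in $\Lambda$ of equal length. The vectors $p+p'$ and $p-p'$ are orthogonal and span a sublattice of finite index. Hence, in suitable orthonormal coordinates,
\begin{equation}\label{eq:rectangular}
\Lambda\subset a\Z\times b\Z\qquad\text{for some }a,b>0 .
\end{equation}

\subsection{Isolated lattice points}

Call $\xi\in\Lambda$ \emph{isolated at scale $R$} if $R\le|\xi|\le2R$ and every $p\in\Lambda$ with $\big||p|^2-|\xi|^2\big|\le R^{-1/2}$ lies in the orbit $G\xi$. The first part of the next lemma is standard; compare \cite[Lemma 3.1]{BL}.

\begin{lemma}\label{lem:isolated}
\begin{enumerate}[a.]
\item For every $\epsilon>0$, the number of pairs $p,p'\in\Lambda$ with $|p|,|p'|\le3R$ and $\big||p|^2-|p'|^2\big|\le1$ is $O(R^{2+\epsilon})$.
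\item There are $c>0$ and arbitrarily large $R$ for which at least $cR^2/\log R$ points are isolated at scale $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=(am,bn)$ and $p'=(am',bn')$. Then
\[
|p|^2-|p'|^2=a^2h_1+b^2h_2,\qquad h_1=m^2-m'^2,\quad h_2=n^2-n'^2,
\]
with $h_1,h_2\ll R^2$. By the divisor bound, a pair $(h_1,h_2)$ with $h_1h_2\ne0$ arises in $O(R^\epsilon)$ ways. Any other pair arises in $O(R^2)$ ways. There are $O(R^2)$ pairs with $|a^2h_1+b^2h_2|\le1$, and $O(1)$ of them have a zero entry. This proves (a).

For (b), suppose first that $\vartheta=a^2/b^2$ is irrational. Let $R^2$ be the denominator of a convergent of $\vartheta$. As $h_1$ runs over $R^2$ consecutive integers, $\vartheta h_1\bmod1$ stays within $R^{-2}$ of distinct points of a progression with step $R^{-2}$. Hence there are $O(R^{3/2})$ pairs $(h_1,h_2)$ in our range with $|a^2h_1+b^2h_2|\le R^{-1/2}$. For large $R$, each of them other than $(0,0)$ has $h_1h_2\ne0$. So for all but $O(R^{3/2+\epsilon})$ points $\xi$ with $R\le|\xi|\le2R$, the inequality $\big||p|^2-|\xi|^2\big|\le R^{-1/2}$ forces $p=(\pm\xi_1,\pm\xi_2)$.

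If the reflection $\xi\mapsto(\xi_1,-\xi_2)$ preserves $\Lambda$, all such $\xi$ are isolated. If not, the points whose reflection lies in $\Lambda$ form a proper subgroup, and for $\xi$ outside it only $p=\pm\xi$ is possible. In both cases there are $\gg R^2$ isolated points.

Now suppose that $a^2/b^2$ is rational. Then $|p|^2=\kappa Q(p)$, where $\kappa>0$ and $Q$ is a primitive positive definite integral form on $\Lambda$. The primes represented by $Q$ have positive Dirichlet density \cite[Theorem 9.12]{Cox}. So for arbitrarily large $R$ there are $\gg R^2/\log R$ odd primes $P=Q(\xi)$ with $R\le|\xi|\le2R$. We claim that each such $\xi$ is isolated.

For large $R$, the inequality $\big||p|^2-|\xi|^2\big|\le R^{-1/2}$ gives $Q(p)=P$. Both $\xi$ and $p$ are primitive, so each is the first vector of a basis of $\Lambda$. In these bases $Q$ takes the forms
\[
Px^2+\beta xy+\nu y^2\qquad\text{and}\qquad Px^2+\beta'xy+\nu'y^2 .
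\]
The discriminants agree, so $\beta^2\equiv\beta'^2\bmod4P$, and hence $\beta\equiv\pm\beta'\bmod2P$. By changing the sign of the second vector of one basis and adding a multiple of the first, we can arrange that $\beta=\beta'$, and then $\nu=\nu'$. The linear map between the two bases now belongs to $G$ and takes $\xi$ to $p$.
\end{proof}

\subsection{One symmetry for all clusters}

\begin{proposition}\label{prop:one g}
Suppose that \eqref{eq:simple} fails and $\Spec_0(V)=\Spec_0(W)$. Then there is $g\in G$ such that $F_j^V-F_j^{W\circ g}$ is null for every $j\ge1$.
\end{proposition}

\begin{proof}
Suppose not. For each $g\in G$, let $j_g$ be the least $j$ for which $D_j^g=F_j^V-F_j^{W\circ g}$ is not null. Take $N=2+\max_gj_g$, and define $\delta,M,\tau$ as in Section~\ref{sec:regular}. Let $R\to\infty$ along the sequence in Lemma~\ref{lem:isolated}(b). For $R\le|\xi|\le2R$ put
\[
\Omega_\xi=\big\{p\in\Lambda:\ \big||p|^2-|\xi|^2\big|\le2\|W\|_\infty+2\big\}.
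\]
This set lies in an annulus of bounded width, so $\#\Omega_\xi\ll R$.

We first discard those $\xi$ for which $\Omega_\xi$ contains an irregular point. By \eqref{eq:irregular}, their values $|\xi|^2$ lie in $O(R^{2-2\delta})$ intervals of length one. By Cauchy--Schwarz and Lemma~\ref{lem:isolated}(a) with $\epsilon=\delta$, there are $O(R^{2-\delta/2})$ such $\xi$. There remain $\gg R^2/\log R$ isolated points $\xi$ for which all of $\Omega_\xi$ is regular. Let $\xi$ be one of them.

Apply Lemma~\ref{lem:quasimode}(c) to $V$ and $w_\xi^M$. It gives a periodic function of norm $1+O(\tau)$ which solves the eigenvalue equation up to an error $O(\tau^N)$. By self-adjointness there is $\lambda\in\Spec_0(V)$ with
\begin{equation}\label{eq:V eigenvalue}
\lambda=\mu^V(\xi)+O(\tau^N),\qquad\mu^V(\xi)=|\xi|^2+\sum_{j=1}^NF^V_{j,M}(\xi)=|\xi|^2+O(\tau).
\end{equation}

By hypothesis, $\lambda$ is also a periodic eigenvalue for $W$. Let $f$ be a corresponding eigenfunction with $\|f\|=1$. Then
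\[
\sum_{p\in\Lambda}(|p|^2-\lambda)^2|\widehat f(p)|^2=\|Wf\|^2\le\|W\|_\infty^2,
\]
so at least three quarters of $\sum|\widehat f(p)|^2$ comes from $\Omega_\xi$. Hence $|\widehat f(p)|\gg R^{-1/2}$ for some $p\in\Omega_\xi$. Since $p$ is regular, Lemma~\ref{lem:quasimode} provides a periodic function $\phi$ with
\[
\|\phi-e^{ip\cdot x}\|\ll\tau,\qquad\|(-\Delta+W-\mu^W(p))\phi\|\ll\tau^N .
\]
As $\tau=o(R^{-1/2})$, we have $|\langle\phi\bar f\rangle|\gg R^{-1/2}$. Pairing the second estimate with $f$ gives $\lambda-\mu^W(p)\ll R^{1/2}\tau^N$. Together with \eqref{eq:V eigenvalue}, this yields
\begin{equation}\label{eq:match}
\mu^V(\xi)-\mu^W(p)\ll R^{1/2}\tau^N\le R^{-N+3/4}.
\end{equation}

In particular $|\xi|^2-|p|^2\ll\tau$. Since $\xi$ is isolated, $p=g\xi$ for some $g\in G$, which may depend on $\xi$. Now \eqref{eq:match} reads
\[
\sum_{j=1}^N(D_j^g)_M(\xi)\ll R^{-N+3/4}\le R^{-j_g-5/4}.
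\]
The terms with $j<j_g$ are $O(R^{-N})$ by Lemma~\ref{lem:values}(a). The terms with $j>j_g$ are $O(\tau^{j_g+1})=O(R^{-j_g-3/4})$. Therefore
\[
(D^g_{j_g})_M(\xi)\ll R^{-j_g-3/4}.
\]
By Lemma~\ref{lem:values}(b), for each $g$ this holds for only $o(R^2/\log R)$ regular points. As $G$ is finite and we had $\gg R^2/\log R$ points $\xi$, this is a contradiction.
\end{proof}

\section{Heat coefficients: proof of Theorem \ref{thm:coefficients}}

For real $\xi$, the expansion \eqref{eq:formal} breaks down near the lines $\xi\cdot\eta=0$. A large generic imaginary part removes all these resonances at once. The use of large complex quasi-momenta goes back to Thomas \cite{Th}.

\begin{proposition}\label{prop:contour}
If $F_j^V-F_j^W$ is null for every $j\ge1$, then $A_j^V(\gamma)=A_j^W(\gamma)$ for all $j\ge0$ and $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
Fix $\gamma$ and $N\ge1$, and let $t$ be small. There is $c>0$, depending only on $\Lambda$, for which we can choose $\zeta\in\R^2$ with
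\begin{equation}\label{eq:zeta}
\Big|\zeta-\frac\gamma{2t}\Big|\le t^{-1/2},\qquad|\zeta\cdot\eta|\ge\frac{c\,t^{-1/2}}{|\eta|^3}\quad\text{for all }\eta\in\Lambda\setminus\{0\}.
\end{equation}
Indeed, the first condition defines a disc of area $\pi/t$, and the second removes from it an area of at most $4ct^{-1}\sum_{\eta\neq0}|\eta|^{-4}$.

Let $k=\kappa+i\zeta$ with $\kappa\in\R^2$. All estimates below are uniform in $\kappa$. By \eqref{eq:zeta}, Lemma~\ref{lem:quasimode} applies to $w_{k+p}$ for every $p\in\Lambda$, with $M=\infty$ and $\tau=\sqrt t/c$. Denote the resulting functions by $u^{(p)}$ and $z^{(p)}$. Define operators on the basis $\phi_p=e^{ip\cdot x}$ of $L^2(\T)$ by
\[
U\phi_p=u^{(p)}\phi_p,\qquad Z\phi_p=z^{(p)}\phi_p,\qquad L\phi_p=\mu(k+p)\phi_p .
\]
Then $(H_kU-UL)\phi_p=Z\phi_p$. The entries of $U-I$ and $Z$ decay rapidly away from the diagonal, uniformly in $p$, so Schur's test gives
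\[
\|U-I\|\ll t^{1/2},\qquad\|Z\|\ll t^{N/2}.
\]
In particular $U$ is invertible and $\|U^{-1}\|\ll1$.

Let $\|\cdot\|_1$ be the trace norm. We claim that for $0<s\le1$, and for $S=L$ or $S=H_k$,
\begin{equation}\label{eq:semigroup}
\|e^{-sS}\|\ll e^{s|\zeta|^2},\qquad\|e^{-sS}\|_1\ll s^{-1}e^{s|\zeta|^2}.
\end{equation}
For $L$ this holds because $\operatorname{Re}\mu(k+p)=|\kappa+p|^2-|\zeta|^2+O(1)$. For $H_k$, the Feynman--Kac formula shows that the kernel \eqref{eq:kernel} at time $s$ is bounded in modulus by
\[
e^{s\|V\|_\infty+s|\zeta|^2}\sum_{\gamma'\in\Gamma}\frac1{4\pi s}\exp\Big(-\frac{|x+\gamma'-y-2s\zeta|^2}{4s}\Big).
\]
This gives the bound on the operator norm, and a Hilbert--Schmidt norm $O(s^{-1/2}e^{s|\zeta|^2})$. The bound on the trace norm follows by writing $e^{-sH_k}=(e^{-sH_k/2})^2$.

Duhamel's formula, verified on each $\phi_p$, gives
\[
Ue^{-tL}-e^{-tH_k}U=\int_0^te^{-(t-s)H_k}Ze^{-sL}\,ds .
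\]
Multiply by $U^{-1}$ on the left and take traces. In the integrand, use the trace norm for the exponential whose time is at least $t/2$, and the operator norm for the other factors. By \eqref{eq:semigroup},
\begin{equation}\label{eq:trace approx}
\Tr e^{-tH_k}=\sum_{p\in\Lambda}e^{-t\mu(k+p)}+O\big(t^{N/2}e^{t|\zeta|^2}\big).
\end{equation}

The same holds for $W$. For almost every $\kappa$, none of the vectors $\kappa+p$ is parallel to $\zeta$. For such $\kappa$, the sums in \eqref{eq:trace approx} for $V$ and for $W$ are equal, by Lemma~\ref{lem:hardy}(c). By \eqref{eq:trace}, $\area(\T)\,a_\gamma(t)$ is the mean of $e^{ik\cdot\gamma}\Tr e^{-tH_k}$ over $\kappa\in\R^2/\Lambda$. Hence
\[
a_\gamma^V(t)-a_\gamma^W(t)\ll t^{N/2}e^{t|\zeta|^2-\zeta\cdot\gamma}=t^{N/2}e^{t|\zeta-\gamma/2t|^2}e^{-|\gamma|^2/4t}\ll t^{N/2}e^{-|\gamma|^2/4t}.
\]
Since $N$ is arbitrary, the two expansions \eqref{eq:heat expansion} coincide.
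\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coefficients}]
If \eqref{eq:simple} holds, the theorem follows with $g=I$ from Corollary~\ref{cor:sums} and $A_j(-\gamma)=A_j(\gamma)$. Otherwise take $g$ from Proposition~\ref{prop:one g}, and apply Proposition~\ref{prop:contour} to $V$ and $W\circ g$. We obtain $A_j^V(\gamma)=A_j^{W\circ g}(\gamma)=A_j^W(g\gamma)$.
\end{proof}

\section{The Floquet spectrum: proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:laplace}, $\Psi_0^V$ is holomorphic near $0$, so $|A_j^V(0)|\le C^{j+1}j!$. By Corollary~\ref{cor:sums}, $A_j^W(0)=A_j^V(0)$. Hence $W$ is real-analytic, by Lemma~\ref{lem:analytic}.

Let $g$ be as in Theorem~\ref{thm:coefficients}. For each $\gamma$, the functions $\Psi_\gamma^V$ and $\Psi_{g\gamma}^W$ are holomorphic near $[0,\infty)$ and have the same Taylor series at $0$. So they agree on $[0,\infty)$, and \eqref{eq:laplace} gives $a_\gamma^V(t)=a_{g\gamma}^W(t)$ for all $t>0$. By \eqref{eq:trace}, for real $k$,
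\[
\sum_{\lambda\in\Spec_k(V)}e^{-t\lambda}=\sum_{\lambda\in\Spec_{gk}(W)}e^{-t\lambda},\qquad t>0 .
\]
Therefore $\Spec_k(V)=\Spec_{gk}(W)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deform}]
For $g\in G$, let $S_g$ be the set of $s\in[0,1]$ such that $\Spec_k(V_s)=\Spec_{gk}(V_0)$ for all $k$. These finitely many sets cover $[0,1]$, by Theorem~\ref{thm:main}. They are closed, by the min-max principle, and any two of them are equal or disjoint. Since $[0,1]$ is connected and $0\in S_I$, we have $S_I=[0,1]$.
\end{proof}

\section{A counterexample: proof of Proposition \ref{prop:twelve}}

We use two binary codes of length $6$, which also underlie the six-dimensional isospectral lattices of Conway and Sloane, see \cite{Con}. Let $\mathcal C_1$ be spanned by $110000$, $001100$, $000011$, and let $\mathcal C_2$ be spanned by $110000$, $101000$, $111111$. Both have weight enumerator $P(x,y)=(x^2+y^2)^3$. No permutation of the coordinates takes one to the other, because the words of weight two have disjoint supports in $\mathcal C_1$ but not in $\mathcal C_2$.

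\begin{proof}[Proof of Proposition \ref{prop:twelve}]
Let $\Gamma$ be the lattice whose dual is
\[
\Lambda=\{\xi\in\Z^{12}:\ \xi\bmod2\in\mathcal C_1\oplus\mathcal C_2\},
\]
and put
\[
V(x)=\sum_{i=1}^6\cos2x_i,\qquad W(x)=\sum_{i=7}^{12}\cos2x_i .
\]
Let $\theta_0,\theta_1$ be the heat traces of $-d^2/dx^2+\cos2x$ on $\pi$-periodic and $\pi$-antiperiodic functions. Let $\theta_0^0,\theta_1^0$ be those of $-d^2/dx^2$. We decompose $L^2(\R^{12}/\Gamma)$ according to the class of the frequency modulo $2$, and separate variables. This shows that for both $V$ and $W$ the periodic heat trace equals $P(\theta_0,\theta_1)P(\theta_0^0,\theta_1^0)$. Hence $\Spec_0(V)=\Spec_0(W)$.

Suppose that an orthogonal map $g$ preserves $\Gamma$ and satisfies $\Spec_k(V)=\Spec_{gk}(W)$ for all $k$. Formulas \eqref{eq:trace} and \eqref{eq:Aj} hold in any dimension $d$, once the factor $4\pi t$ in \eqref{eq:heat expansion} is replaced by $(4\pi t)^{d/2}$. The first gives $A_2^V(\gamma)=A_2^W(g\gamma)$, and the second gives $A_2^V(\gamma)=\frac12\sum_{\eta\cdot\gamma=0}|\widehat V(\eta)|^2$. Thus
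\[
\#\{i\le6:\gamma_i=0\}=\#\{l\ge7:(g\gamma)_l=0\}\qquad\text{for all }\gamma\in\Gamma .
\]
For $i\le6$, the hyperplane $x_i=0$ meets $\Gamma$ in a lattice of rank $11$, which cannot be covered by finitely many subspaces of smaller dimension. So this hyperplane is one of the hyperplanes $(gx)_l=0$ with $l\ge7$. Hence $g$ maps the first six coordinate vectors to the last six, up to order and signs. As $g$ preserves $\Lambda$, it induces a permutation taking $\mathcal C_1$ to $\mathcal C_2$, which is impossible.
\end{proof}

\end{document}
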